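\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{{\sl KAM tori and non-ergodicity for Nos\'e--Hoover chains\\ of arbitrary length}}
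\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nos\'e--Hoover chains were introduced to restore the ergodicity that a single thermostat lacks. We prove that no chain length guarantees this. For the harmonic oscillator coupled to any number of thermostats, invariant tori carry all but an arbitrarily small part of the Gibbs measure, throughout an unbounded open region of large and well separated thermostat masses. The same holds for polynomial wells with positive second derivative and, at low temperature, for non-degenerate Diophantine wells with any number of degrees of freedom. The proof replaces each friction coefficient by its multiplier. After averaging, the logarithm of the multiplier is the position of a new oscillator in a convex well, on which the rest of the chain acts. The frequencies of the resulting oscillators are shown to be linearly independent functions of the energy by continuation to complex energies.
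\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the ergodicity of the Nos\'e--Hoover chain \cite{MKT}, a standard method of molecular dynamics at constant temperature. Let $V$ be a potential on $\R^N$, written in mass-weighted coordinates, and let $T>0$ be the temperature. The chain of length $M$ with thermostat masses $Q_1,\dots,Q_M>0$ is
\begin{equation}\label{eq:chain}
\begin{aligned}
 &\dot q=p,\qquad \dot p=-\nabla V(q)-\xi_1p,\qquad
 \dot\xi_1=\frac{|p|^2-NT}{Q_1}-\xi_2\xi_1,\\
 &\dot\xi_j=\frac{Q_{j-1}\xi_{j-1}^2-T}{Q_j}-\xi_{j+1}\xi_j,
 \qquad 2\leqslant j\leqslant M,
\end{aligned}
\end{equation}
where $\xi_{M+1}=0$. It preserves the Gibbs probability measure
\[
 d\mu=\mathrm{const}\cdot\exp\Bigl(-\frac1T\Bigl[\tfrac12|p|^2+V(q)
 +\tfrac12\sum_{j=1}^MQ_j\xi_j^2\Bigr]\Bigr)\,dq\,dp\,d\xi .
\]
The method computes canonical averages as time averages, and so relies on the ergodicity of $\mu$.

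For $M=1$, which is the thermostat of Nos\'e and Hoover \cite{Nose,Hoover}, ergodicity fails for the harmonic oscillator when $Q_1$ is large, because invariant tori survive \cite{LLM1}. Chains were designed to remove such tori. To our knowledge it has remained open, for every $M\geqslant2$, whether they always do so.

We show that the obstruction survives for every $M$. Take, for example, $N=1$, $V=q^2/2$, and
\begin{equation}\label{eq:geometric}
 Q_j=QR^{j-1},\qquad R\geqslant R_*,\quad Q\geqslant RT .
\end{equation}
If $R_*=R_*(M)$ is large, then for \emph{all} these masses the system \eqref{eq:chain} has invariant tori of dimension $M+1$ that fill a set of positive measure. Their Gibbs measure tends to one as $R\to\infty$, uniformly in $Q$. Theorem~\ref{thm:one} gives an open region of masses and allows anharmonic wells. Theorem~\ref{thm:many} treats any number of degrees of freedom at low temperature. It assumes neither integrability nor symmetry of the physical system.

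Our approach resembles the treatment of damping in the contact KAM theory of Tong, Li and Zhao \cite{TLZ}. They split the damping along an invariant torus into a constant and the derivative of $\log\rho$, where $\rho$ is the multiplier of a contact transformation. The multiplier absorbs the oscillating part, and their tori persist as the constant passes through zero. An oscillator with friction,
\[
 \dot s=x,\qquad \dot x=-U'(s)-\xi x,
\]
is the projection of the contact flow of $\frac12x^2+U(s)+\xi z$. Its action $I$ satisfies $\dot I=-\xi I$ on average. Thus $\rho=1/I$ is a multiplier for the friction:
\begin{equation}\label{eq:multiplier}
 \xi=\frac{d}{dt}\log\rho .
\end{equation}
We use $\log\rho$ as a dynamical variable. By \eqref{eq:multiplier} the friction coefficient is its velocity, and the averaged thermostat equation is Newton's equation for it. The new potential is convex whenever $U$ is. Hence $\log\rho$ oscillates and the mean damping is zero. The second thermostat acts on this new oscillator exactly as the first acted on the old one. The construction can therefore be repeated to the end of the chain.

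\subsection{Relation to earlier work}

Invariant tori for the singly thermostatted oscillator were observed numerically in \cite{Hoover,PHV}. Legoll, Luskin and Moeckel proved their existence for large $Q_1$ by averaging and KAM theory \cite{LLM1}, and studied the averaged system for more general Hamiltonians in \cite{LLM2}. The first step of our reduction is their averaged system; for $M=1$ the multiplier is essentially Nos\'e's scaling variable. Butler \cite{Butler1,Butler2} obtained KAM tori for other single thermostats and for integrable systems with several degrees of freedom. A single Nos\'e--Hoover thermostat has a Hamiltonian formulation, which is not available for \eqref{eq:chain} when $M\geqslant2$.

For chains, the evidence that we know of is numerical, apart from the conservation laws caused by symmetries of $V$ \cite{TLCM}. Experiments with $M=2$ in \cite{LLM1} indicate non-ergodicity for large masses and are consistent with ergodicity for moderate ones. The case of unit masses is debated in \cite{PB,HH}. Our theorems need large ratios $Q_j/Q_{j-1}$. They do not decide the case of equal masses.

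The last step of the proof is a KAM theorem for reversible systems under a non-degeneracy condition of R\"ussmann type. Such theorems are classical \cite{Moser,Sevryuk,BHS,Russmann}, and Hamiltonian versions with several time scales appear in \cite{HLY}. We need polynomial dependence on all small quantities, so we include a proof. It follows Arnold's scheme \cite{Arnold}, with a geometric rate of convergence as in \cite{Poschel}. The new ingredients are the recursive reduction of the chain and the verification of non-degeneracy for every $M$. For $N=1$ the latter concerns $M+1$ frequencies that depend on a single action and are defined by $M$ nested averages.

\subsection{Plan of the proof}

Section~\ref{sec:main} states the theorems. Section~\ref{sec:hierarchy} constructs the hierarchy of oscillators and proves that their averaged frequencies are linearly independent. Section~\ref{sec:normal} shows that \eqref{eq:chain} is integrable up to an error smaller than any given power of $1/R$, and estimates the small divisors. Section~\ref{sec:kam} contains the KAM iteration, and Section~\ref{sec:proof} completes the proofs.

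\section{Setting and main theorems}\label{sec:main}

\subsection{Scaling and notation}

We assume that $V$ attains its minimum $V(0)=0$ at the origin. Put
\[
 \eta=\sqrt T,\qquad \eps_0=1,\qquad \eps_j=\sqrt{T/Q_j},\qquad
 \delta_j=\eps_j/\eps_{j-1},\qquad \delta_{M+1}=\eps_{M+1}=0 .
\]
Replace $(q,p)$ by $(\eta q,\eta p)$, and write $\xi_j=\eps_jx_j$ and $V_\eta(q)=\eta^{-2}V(\eta q)$. Then \eqref{eq:chain} becomes the vector field $X$ given by
\begin{equation}\label{eq:scaled}
\begin{aligned}
 &\dot q=p,\qquad \dot p=-\nabla V_\eta(q)-\eps_1x_1p,\qquad
 \dot x_1=\eps_1(|p|^2-N)-\eps_2x_2x_1,\\
 &\dot x_j=\eps_j(x_{j-1}^2-1)-\eps_{j+1}x_{j+1}x_j,\qquad 2\leqslant j\leqslant M .
\end{aligned}
\end{equation}
It is \emph{reversible}: $\cR_*X=-X$ for $\cR(q,p,x)=(q,-p,-x)$.

Let $d=N+M$ and $\T=\R/2\pi\Z$. Brackets $\av{\cdot}$ denote averages over angles. A vector $\omega$ is Diophantine if $|k\cdot\omega|\geqslant\gamma|k|_1^{-\tau}$ for some $\gamma,\tau>0$ and all integer vectors $k\ne0$. A \emph{KAM torus} of a vector field $Y$ is the image of a real-analytic embedding $K$ of $\T^d$ such that $Y\circ K=DK\,\omega$ with $\omega$ Diophantine.

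Throughout, $a\geqslant1$ is fixed, $R$ is large, and the masses satisfy
\begin{equation}\label{eq:masses}
 R\leqslant Q_j/Q_{j-1}\leqslant R^a,\qquad 2\leqslant j\leqslant M .
\end{equation}

\subsection{One degree of freedom}

\begin{theorem}\label{thm:one}
Let $N=1$, and let $V$ be a polynomial with $V''>0$ on $\R$. Fix $T>0$, $M\geqslant1$, $a\geqslant1$ and $0<\alpha<1$. There is $R_*$ with the following property. If $R\geqslant R_*$ and the masses satisfy \eqref{eq:masses} and
\[
 R\leqslant Q_1/T\leqslant R^a,
\]
then \eqref{eq:chain} has a compact invariant set $\mathcal C$, which is a union of KAM tori, with $\mu(\mathcal C)>1-\alpha$. If $V$ is quadratic, the upper bound on $Q_1/T$ is not needed.
\end{theorem}

The case \eqref{eq:geometric} corresponds to $a=1$ and a quadratic potential.

\subsection{Several degrees of freedom}

Let $V$ be smooth on $\R^N$ and real analytic near $0$. Assume that $e^{-V}$ is integrable and that $\inf_{|q|\geqslant r}V>0$ for every $r>0$. After a rotation, suppose that $V=\frac12\sum\nu_i^2q_i^2+O(|q|^3)$ with all $\nu_i>0$. If $\nu$ is Diophantine, the Birkhoff normal form of $\frac12|p|^2+V$ is
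\[
 \nu\cdot J+\tfrac12J\cdot BJ+O(|J|^3),
\]
where $J\in\R^N$ is the vector of actions and $B$ is symmetric.

\begin{theorem}\label{thm:many}
Let $V$ be as above, with $\nu$ Diophantine and
\begin{equation}\label{eq:iso}
 \det\begin{pmatrix}B&\nu\\ \nu^{\mathsf T}&0\end{pmatrix}\ne0 .
\end{equation}
Fix $M\geqslant1$, $a\geqslant1$ and $0<\alpha<1$. There is $R_*$ with the following property. If $R\geqslant R_*$, the masses satisfy \eqref{eq:masses}, and
\[
 T\leqslant1/R,\qquad R\leqslant TQ_1\leqslant R^a,
\]
then \eqref{eq:chain} has a compact invariant set $\mathcal C$, which is a union of KAM tori, with $\mu(\mathcal C)>1-\alpha$.
\end{theorem}

Condition \eqref{eq:iso} is Arnold's isoenergetic non-degeneracy. For $N=1$, both conditions on $\nu$ and $B$ hold automatically.

\begin{corollary}
Under the hypotheses of either theorem, $\mu$ is not ergodic. Moreover, there is a continuous compactly supported function of $(q,p)$ whose time average differs from its canonical average for every initial point in $\mathcal C$.
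\end{corollary}

\begin{proof}
The measure $\mu$ has a positive density and $\mathcal C$ is compact, so $0<\mu(\mathcal C)<1$. For the second assertion, take a nonnegative function, not identically zero, that vanishes on the projection of $\mathcal C$.
\end{proof}

\begin{remark}
The global assumptions on $V$ in Theorem~\ref{thm:many} are used only to compute the Gibbs measure of $\mathcal C$. Near any analytic local minimum with Diophantine $\nu$ and \eqref{eq:iso}, the proof gives a compact union of KAM tori of positive Lebesgue measure. This already excludes ergodicity.
\end{remark}

We prove the two theorems together, and call their settings Case~I and Case~II.

\section{Multipliers and the hierarchy of oscillators}\label{sec:hierarchy}

\subsection{The well of the multiplier}

A \emph{well} is a real-analytic function $U:\R\to\R$ with $U''>0$ that attains the minimum value $0$. Its oscillator is $\dot s=x$, $\dot x=-U'(s)$, with energy $E=\frac12x^2+U(s)$. Let $2\pi I(E)$ be the area enclosed by the orbit of energy $E$. The period is $2\pi I'(E)$, and the frequency is $\varpi=1/I'$. Let $h$ be the inverse function of $I$, and put $\kappa=I/I'$.

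\begin{lemma}\label{lem:well}
The function $I$ is an analytic diffeomorphism of $[0,\infty)$. The time average of an analytic function $F(s)$ is analytic in $E\in[0,\infty)$. The time average of $x^2$ is $\kappa(E)$. For every $N'>0$, the function
\[
 U^+(s)=h(e^{-s})+N's-c
\]
is a well for a suitable constant $c$, and $(U^+)'(s)=N'-\kappa(h(e^{-s}))$.
\end{lemma}

\begin{proof}
Write $U(s)=r^2/2$ with an increasing analytic diffeomorphism $s=s(r)$. The integral of $F$ over one period is
\[
 \oint F\,dt=\int_0^{2\pi}\bigl(F(s(r))s'(r)\bigr)\big|_{r=\sqrt{2E}\cos\beta}\,d\beta .
\]
It is an even analytic function of $\sqrt E$, hence analytic in $E\geqslant0$. For $F=1$ it equals $2\pi I'(E)>0$. This proves the first two assertions. The third follows from $\oint x^2dt=\oint x\,ds=2\pi I$.

The energy is a convex function of $(s,x)$. By the Brunn--Minkowski inequality, $\sqrt I$ is therefore concave in $E$, that is, $2II''\leqslant I'^2$. Hence $\kappa'=1-II''/I'^2\geqslant\frac12$, and $\kappa$ increases from $0$ to $\infty$. Along $E=h(e^{-s})$ one has $dE/ds=-\kappa$. Thus $(U^+)'=N'-\kappa$ has a zero and $(U^+)''=\kappa\kappa'>0$.
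\end{proof}

\subsection{Nested action--angle coordinates}

In Case~I, level $0$ is the oscillator $(s_0,x_0)=(q,p)$ in the well $U_0=V_\eta$. In Case~II, put
\[
 q_i=\sqrt{2J_i/\nu_i}\cos\theta_{0,i},\quad
 p_i=-\sqrt{2J_i\nu_i}\sin\theta_{0,i},\quad
 E_0=\nu\cdot J,\quad y_i=\nu_iJ_i/E_0 .
\]
In this case we define $I_0(E)=h_0(E)=\kappa_0(E)=E$ and $\varpi_0=1$. The vector $y$ lies in an open simplex $\Delta$ of dimension $N-1$, which is a point when $N=1$.

Let $N_0=N$ and $N_j=1$ for $j\geqslant1$. In both cases define recursively
\begin{equation}\label{eq:recursion}
 s_{j+1}=-\log I_j(E_j),\qquad
 U_{j+1}(s)=h_j(e^{-s})+N_js-c_j,\qquad 0\leqslant j<M .
\end{equation}
Thus $s_{j+1}$ is the logarithm of the multiplier in \eqref{eq:multiplier}. Each $U_{j+1}$ is a well by Lemma~\ref{lem:well}; for $j=0$ in Case~II this is immediate. Level $j+1$ is the oscillator $(s_{j+1},x_{j+1})$ in this well. We denote its energy and associated functions by $E_{j+1},I_{j+1},h_{j+1},\kappa_{j+1},\varpi_{j+1}$. Its angle $\theta_{j+1}$ is measured from the right turning point.

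Put $z=(y,E_M)\in\mathcal Z=\Delta\times(0,\infty)$. Reading \eqref{eq:recursion} backwards gives an analytic diffeomorphism
\[
 \Phi_0:(\theta_0,\dots,\theta_M,z)\longmapsto(q,p,x)
\]
from $\T^d\times\mathcal Z$ onto an open set of full measure. In these coordinates $\cR(\theta,z)=(-\theta,z)$.

For a function $F(E_j)$, let $\cA_{j+1}F(E_{j+1})$ be the time average of $F(h_j(e^{-s_{j+1}}))$ along the orbit of level $j+1$ with energy $E_{j+1}$. The averaged frequencies are
\[
 \Omega_j(E_M)=\av{\varpi_j(E_j)}=\cA_M\cdots\cA_{j+1}\varpi_j,
 \qquad 0\leqslant j\leqslant M .
\]
In Case~II, $\Omega_0=1$.

\subsection{Linear independence of the frequencies}

By a half-plane we mean a set $\{\re E>b\}$ with $b>0$. Call $F$ \emph{admissible} if it is analytic on $[0,\infty)$ and extends holomorphically to a half-plane, where $F=O(|E|^{1/2})$. Call level $j$ \emph{regular} if $I_j$ extends holomorphically to a half-plane on which
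\[
 |I_j(E)|\asymp|E|^\beta,\qquad |I_j'(E)|\asymp|E|^{\beta-1}
\]
for some $\beta\geqslant\frac12$. Here $\asymp$ means that the ratio lies between two positive constants. For a regular level, $\varpi_j$ is admissible and $|\kappa_j|\asymp|E|$.

\begin{lemma}\label{lem:continuation}
Suppose that level $j$ is regular and $F$ is admissible. Then level $j+1$ is regular and $\cA_{j+1}F$ is admissible. If $\cA_{j+1}F=c\,\varpi_{j+1}$ for a constant $c$, then $F=0$ and $c=0$.
\end{lemma}

\begin{proof}
For $u>0$, the equation $U_{j+1}(s)=u$ has two solutions. Let $\psi_+(u)$ and $\psi_-(u)$ be the values of $F/|U_{j+1}'|$ at the larger and the smaller one, and put $\psi=\psi_++\psi_-$. Then $\psi=O(u^{-1/2})$ near $0$, and
\begin{equation}\label{eq:abel}
 2\pi I_{j+1}'(E)\,\cA_{j+1}F(E)=\sqrt2\int_0^E\psi(u)(E-u)^{-1/2}\,du .
\end{equation}
We continue the two branches to complex $u$.

On the right branch, $I=e^{-s}$ tends to $0$ as $u\to\infty$, and
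\[
 e^{-u/N_j}=I\exp\bigl((c_j-h_j(I))/N_j\bigr).
\]
The right-hand side is analytic and invertible near $I=0$. Therefore $\psi_+=F/(N_j-\kappa_j)$ is an analytic function of $e^{-u/N_j}$ near $0$. It extends to a half-plane as a bounded function \emph{with period $2\pi iN_j$}, and tends to $F(0)/N_j$ as $\re u\to\infty$.

On the left branch, the energy $E_j$ solves
\[
 E_j=u+c_j+N_j\log I_j(E_j).
\]
Let $b$ be large and $\re u\geqslant b$. Since $\re\log I_j=\log|I_j|$ is large, the right-hand side maps $\{\re E_j\geqslant b\}$ into itself. Its derivative $N_j/\kappa_j=O(1/|E_j|)$ has modulus at most $\frac12$ there. The fixed point $E_j(u)$ is holomorphic and continues the real branch. The same derivative bound gives $\log I_j=O(\log|E_j|)$, so $|E_j(u)|\asymp|u|$. Hence, on a half-plane,
\begin{equation}\label{eq:decay}
 \psi_-=F/(\kappa_j-N_j)=O(|u|^{-1/2}).
\end{equation}

Take first $F=1$, and increase $b$ so that $|\psi-1/N_j|\leqslant1/(4N_j)$ for $\re u\geqslant b$. Integrating along $[0,b]$ and then along the segment $[b,E]$ gives the holomorphic extensions
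\[
 \int_0^E\psi(u)(E-u)^{\mp1/2}du
 =O(|E|^{\mp1/2})+(E-b)^{1\mp1/2}\int_0^1\psi\bigl(b+t(E-b)\bigr)(1-t)^{\mp1/2}dt
\]
for $\re E>2b$. The last integral is bounded and bounded away from zero. Up to constant factors, the left-hand sides are $I_{j+1}'$ and $I_{j+1}$. Thus level $j+1$ is regular with $\beta=\frac32$. For a general admissible $F$, the function $\psi$ is bounded on a half-plane. The same formula then shows that $\cA_{j+1}F$ is bounded on a half-plane, and so is admissible.

Finally, suppose that $\cA_{j+1}F=c\,\varpi_{j+1}$. Then the integral expression in \eqref{eq:abel} equals $2\pi c$ for all $E>0$. The Abel transform is injective, since applying it twice gives a multiple of the primitive. Hence $\psi(u)=\sqrt2\,c\,u^{-1/2}$, first for real $u$ and then on a half-plane. By \eqref{eq:decay}, $\psi_+$ tends to zero along vertical lines. Being periodic, it vanishes identically. Thus $F$ vanishes near $0$, hence everywhere, and $c=0$.
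\end{proof}

\begin{proposition}\label{prop:independent}
The analytic functions $\Omega_0,\dots,\Omega_M$ are linearly independent.
\end{proposition}

\begin{proof}
Level $0$ is regular. In Case~II this is clear. In Case~I, let $2m$ be the degree of $V$. The substitution $s=E^{1/(2m)}t$ in the area integral gives
\[
 I_0(E)=E^{\frac12+\frac1{2m}}\,G\bigl(E^{-1/(2m)}\bigr).
\]
Here $G$ is holomorphic near $0$ and $G(0)>0$, as one sees by writing the integral along a contour around the two simple real turning points. This proves regularity.

Lemma~\ref{lem:continuation} now shows, by induction on $j$, that the $j+1$ functions $\cA_j\cdots\cA_{i+1}\varpi_i$, $0\leqslant i\leqslant j$, are admissible and linearly independent.
\end{proof}

\section{Normal form and small divisors}\label{sec:normal}

Fix a compact convex set $\cK\subset\mathcal Z$ with nonempty interior, and an integer $n\geqslant3$. We regard
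\[
 \lambda=(\delta_1,\dots,\delta_M)\ \text{ in Case I},\qquad
 \lambda=(\eta,\delta_1,\dots,\delta_M)\ \text{ in Case II}
\]
as independent small parameters. The field $X$ is analytic in $\lambda$. All constructions take place near the compact set $\Phi_0(\T^d\times\cK)$, for $\lambda$ near $0$. Unless another domain is specified, $O(\cdot)$ is a bound on a complex neighborhood that does not depend on $\lambda$. The constants and neighborhoods may depend on $n$ and $\cK$.

\subsection{One averaging step}

Call a vector field \emph{$i$-short} if its components along $x_i,\dots,x_M$ vanish and its other components do not depend on these variables. The field $X$ is $i$-short whenever $\delta_i=0$.

\begin{lemma}\label{lem:average}
Let $Z$ be a reversible analytic vector field in variables $(\theta,u)$, $\theta\in\T^m$, depending analytically on $\lambda$. Here $\cR$ changes the signs of $\theta$ and of the $x_i$ among the variables $u$. Let $t$ consist of some of the components of $\lambda$, and suppose that $Z|_{t=0}=w\cdot\partial_\theta$. Assume either that $m=1$ and $w=w(u;\lambda)$ has no zeros, or that $w$ is a constant Diophantine vector.

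Then an analytic change of variables, commuting with $\cR$ and equal to the identity at $t=0$, transforms $Z$ into $\bar Z+O(|t|^n)$, where $\bar Z$ is reversible and independent of $\theta$. To first order in $t$, the $u$-components of $\bar Z$ are the averages of those of $Z$. If $Z$ is $i$-short whenever $\delta_i=0$, then so is $\bar Z$.
\end{lemma}

\begin{proof}
Treat the monomials $t^\iota$, $1\leqslant|\iota|<n$, in order of increasing degree. Let $Y$ be the current coefficient of $t^\iota$. Define a field $\chi$ with zero average by
\[
 w\cdot\partial_\theta\chi^u=Y^u-\av{Y^u},\qquad
 w\cdot\partial_\theta\chi^\theta=Y^\theta-\av{Y^\theta}+D_uw\,\chi^u .
\]
Then $[\chi,w\cdot\partial_\theta]=\av Y-Y$. The pullback by the time-one map of $t^\iota\chi$ replaces $Y$ by $\av Y$, and changes no other coefficient of degree at most $|\iota|$. Since $\cR_*Y=-Y$, uniqueness of $\chi$ gives $\cR_*\chi=\chi$. Let $\bar Z$ be the Taylor polynomial in $t$ of degree $n-1$ of the final field.

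For the last assertion, set $\delta_i=0$. By induction each generator $t^\iota\chi$ is then $i$-short, and pulling back by the flow of an $i$-short field preserves the class of $i$-short fields.
\end{proof}

\subsection{Reduction of the whole chain}

Let $t_0=\delta_1$ in Case~I and $t_0=(\eta,\delta_1)$ in Case~II. Put $\mathfrak r=|t_0|^n+\eps_1|\lambda|^n$.

\begin{proposition}\label{prop:triangular}
There is an analytic family of coordinates $\Phi_\lambda$ near $\T^d\times\cK$, equal to $\Phi_0$ at $\lambda=0$, in which $\cR(\theta,z)=(-\theta,z)$ and
\begin{equation}\label{eq:triangular}
 \dot\theta_j=\eps_jw_j(\theta_{j+1},\dots,\theta_M,z;\lambda)+O(\mathfrak r),
 \quad 0\leqslant j\leqslant M,\qquad \dot z=O(\mathfrak r).
\end{equation}
The $w_j$ are analytic and even in the angles. One has $w_j=\varpi_j(E_j)+O(|\lambda|)$ for $j\geqslant1$, and also for $j=0$ in Case~I. If $V$ is quadratic in Case~I, then $w_0=\varpi_0+O(\eps_1)$ with $\varpi_0$ constant. In Case~II,
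\begin{equation}\label{eq:fast}
 w_0=\nu+TBJ+O(T|\lambda|+\eps_1).
\end{equation}
In these formulas, $E_j$ and $J$ are evaluated at $\Phi_0(\theta,z)$.
\end{proposition}

\begin{proof}
At stage $j$ the variables are $\theta_0,\dots,\theta_{j-1}$ and $u_j=(y,s_j,x_j,\dots,x_M)$. We claim that, up to $O(\mathfrak r)$, the equations are
\[
 \dot\theta_i=\eps_iw_i(\theta_{i+1},\dots,\theta_{j-1},u_j;\lambda)\quad(i<j),
 \qquad \dot u_j=\eps_jZ_j(u_j;\lambda),
\]
with the following properties.
\begin{enumerate}
\item[(i)] The system is analytic in all variables and in $\lambda$, and is reversible.
\item[(ii)] For $i>j$, the field $Z_j$ is $i$-short whenever $\delta_i=0$.
\item[(iii)] If all parameters other than $\delta_{j+1},\dots,\delta_M$ vanish, then $Z_j$ is the chain attached to level $j$:
\begin{gather*}
 y'=0,\qquad s_j'=x_j,\qquad x_j'=-U_j'(s_j)-\delta_{j+1}x_{j+1}x_j,\\
 x_i'=\delta_{j+1}\cdots\delta_i\,\bigl(x_{i-1}^2-1-\delta_{i+1}x_{i+1}x_i\bigr),\qquad i>j .
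\end{gather*}
\end{enumerate}

In Case~I, stage $0$ is \eqref{eq:scaled} itself. In Case~II, apply Lemma~\ref{lem:average} with $\theta=\theta_0$, $w=\nu$ and $t=t_0$. When $\delta_1=0$, the generators are Hamiltonian and the procedure is the Birkhoff normalization of $\frac12|p|^2+V_\eta$. The normalized field then has $\dot J=0$, $\dot x=0$ and $\dot\theta_0=\nu+\eta^2BJ+O(\eta^3)$. Hence its $(J,x)$-components are divisible by $\delta_1=\eps_1$. At $t_0=0$ the quotient is given by averaging:
\[
 J_i'=-x_1J_i,\qquad x_1'=\nu\cdot J-N-\delta_2x_2x_1,
\]
with the other equations unchanged. In the variables $y$ and $s_1=-\log(\nu\cdot J)$, this is (iii). Thus stage $1$ is reached.

Suppose that stage $j$ is given. By (ii), $Z^0=Z_j|_{\delta_{j+1}=0}$ is a field in $(y,s_j,x_j)$ alone. By (iii), it is a small perturbation of the oscillator of level $j$. The fixed set of $\cR$ in these variables is the hypersurface $\{x_j=0\}$. Each orbit in the region considered meets it transversally at two distinct points, and is therefore periodic by reversibility. Label an orbit by $(y,s_{j+1})$ if it passes through $(y,s,0)$, where $s$ is the right turning point in $U_j$ for the action $e^{-s_{j+1}}$. Let $\theta_j$ be the time from that point, normalized to have period $2\pi$. These coordinates are analytic, and $\cR$ acts on them by $\theta_j\mapsto-\theta_j$. They turn $Z^0$ into $w\,\partial_{\theta_j}$, with $w>0$ independent of $\theta_j$. In the situation of (iii), they are the coordinates of Section~\ref{sec:hierarchy} and $w=\varpi_j$.

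If $j=M$, we use $E_M$ in place of $s_{M+1}$ and stop. Otherwise apply Lemma~\ref{lem:average} with $\theta=\theta_j$ and $t=\delta_{j+1}$. It gives
\[
 Z_j=w_j(u_{j+1};\lambda)\,\partial_{\theta_j}+\delta_{j+1}Z_{j+1}(u_{j+1};\lambda)+O(\delta_{j+1}^n),
\]
and preserves (i) and (ii). The new error in the full system is $O(\eps_j\delta_{j+1}^n)=O(\mathfrak r)$. To check (iii), note that in the chain attached to level $j$ the coefficients of $\delta_{j+1}$ in $s_{j+1}'$ and $x_{j+1}'$ are
\[
 x_{j+1}\,x_j^2/\kappa_j\qquad\text{and}\qquad x_j^2-1-\delta_{j+2}x_{j+2}x_{j+1}.
\]
By Lemma~\ref{lem:well}, their averages over $\theta_j$ are $x_{j+1}$ and $-U_{j+1}'(s_{j+1})-\delta_{j+2}x_{j+2}x_{j+1}$. The remaining equations do not involve $\theta_j$. This proves (iii) at stage $j+1$.

Each $w_j$ is afterwards only composed with analytic changes of variables, which differ from those defining $\Phi_0$ by $O(|\lambda|)$. The stated expansions follow.
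\end{proof}

\subsection{Straightening the angular motion}

From now on the hypotheses of the relevant theorem are in force. Put $\delta=R^{-1/2}$, so that $|\lambda|=O(\delta)$ and $\delta^a\leqslant\delta_j\leqslant\delta$ for $2\leqslant j\leqslant M$. We use $\eps_1t$ as the time variable. For $j\geqslant1$, put $\tau_j=\eps_j/\eps_1$, $\omega_j^*=0$ and $\tilde w_j=w_j$. For $j=0$, write $w_0/\eps_1=\omega_0^*+\tau_0\tilde w_0$, where
\[
 (\omega_0^*,\tau_0)=
 \begin{cases}
 (0,\ 1/\eps_1)&\text{in Case I, $V$ not quadratic},\\
 (\varpi_0/\eps_1,\ 1)&\text{in Case I, $V$ quadratic},\\
 (\nu/\eps_1,\ T/\eps_1)&\text{in Case II}.
 \end{cases}
\]
In Case~II, $\tau_0=\sqrt{TQ_1}\geqslant1/\delta$, and \eqref{eq:fast} gives $\tilde w_0=BJ+O(\delta)$. In all cases,
\[
 \tilde w_j=O(1),\qquad 1\leqslant\tau_0\leqslant\delta^{-a},\qquad
 \delta^{a(M-1)}\leqslant\tau_j\leqslant1\ \ (j\geqslant1),\qquad
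 \mathfrak r/\eps_1=O(\delta^{n-2-a}).
\]
For the last bound in Case~II, use $|t_0|=O(\eta)$ and $\eta^n/\eps_1=\eta^{n-2}\tau_0$. Define
\[
 \omega_j(z)=\omega_j^*+\tau_j\av{\tilde w_j}(z),\qquad \Lambda=\delta^{-(aM^2+1)} .
\]

\begin{lemma}\label{lem:straight}
For small $\delta$, there is a volume-preserving analytic change of angles $(\theta,z)\mapsto(\varphi,z)$, commuting with $\cR$, after which
\[
 \varphi'=\omega(z)+f(\varphi,z),\qquad z'=g(\varphi,z).
\]
On $\{|\im\varphi|<1/\Lambda,\ \dist(z,\cK)<1/\Lambda\}$, the functions $f,g$ are holomorphic and of size $O(\delta^{n-2-a-aM})$.
\end{lemma}

\begin{proof}
Put $D_{M+1}=0$ and $D_i=w_i\partial_{\theta_i}+\delta_{i+1}D_{i+1}$ for $1\leqslant i\leqslant M$. If the errors in \eqref{eq:triangular} are omitted, the time derivative of a function of $(\theta_i,\dots,\theta_M,z)$ is given by $\tau_iD_i$.

Let $F$ be such a function, with zero average in $\theta_i$. Let $S$ be the inverse of $w_i\partial_{\theta_i}$ on functions with zero average in $\theta_i$. The operator $D_{i+1}$ preserves this class. Therefore
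\[
 G=\sum_{l=0}^{n-1}(-\delta_{i+1}SD_{i+1})^lSF
 \qquad\text{satisfies}\qquad D_iG=F+O(\delta^n).
\]
If $F$ is even in the angles, then $G$ is odd. Averaging successively over $\theta_{j+1},\dots,\theta_M$, we obtain
\[
 \tilde w_j=\av{\tilde w_j}+\sum_{i>j}D_iG_{ji}+O(\delta^n),
\]
with odd functions $G_{ji}(\theta_i,\dots,\theta_M,z)=O(1)$. Set
\[
 \varphi_j=\theta_j-\sum_{i>j}\frac{\tau_j}{\tau_i}\,G_{ji}.
\]
This map is triangular, so it is invertible and preserves volume. Since $\tau_j/\tau_i\leqslant\delta^{-aM}$, the equations take the stated form with the stated error.

The inverse is computed in the order $\theta_M,\dots,\theta_0$. The $G_{ji}$ are real on real points, so each of the $M$ substitutions multiplies the bound on the imaginary parts by at most $C\delta^{-aM}$. On the stated domain this gives $|\im\theta|\leqslant C\delta^{-aM^2}/\Lambda=C\delta$. Hence $\theta$ stays in the domain of \eqref{eq:triangular}.
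\end{proof}

\subsection{The measure of the resonant sets}

\begin{lemma}\label{lem:sublevel}
There is an integer $\ell\geqslant1$, independent of $n$, such that the following holds for small $\delta$. If $\tilde\omega$ is a real $C^\ell$ map with $\|\tilde\omega-\omega\|_{C^\ell(\cK)}\leqslant1/\Lambda$, then
\begin{equation}\label{eq:sublevel}
 \Leb\{z\in\cK:|k\cdot\tilde\omega(z)|<\gamma\}\leqslant\Lambda\gamma^{1/\ell}
 \qquad\text{for all }k\in\Z^d\setminus\{0\},\ \gamma>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $k=(k_0,k_1,\dots,k_M)$ with $k_0\in\Z^N$. We first find numbers $m(k)\geqslant\tau_M|k|_1$ such that $k\cdot\omega/m(k)$ is within $O(\delta)$ of a fixed compact set $\mathcal S$ of nonzero analytic functions on $\mathcal Z$.

In Case~I, take $m(k)=|k_0|/\eps_1+\sum_{j\geqslant1}\tau_j|k_j|$ and
\[
 \mathcal S=\Bigl\{\sum_{j=0}^Mb_j\Omega_j:\ \sum_{j=0}^M|b_j|=1\Bigr\}.
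\]
This set does not contain $0$, by Proposition~\ref{prop:independent}.

In Case~II, the force $e^{-s_1}-N=\nu\cdot J-N$ has zero average over $\theta_1$. Hence $\av J=\bar J(y)$, where $\bar J_i=Ny_i/\nu_i$. Take $m(k)=|k_0\cdot\nu|/\eps_1+\tau_0|k_0|_1+\sum_{j\geqslant1}\tau_j|k_j|$. Then
\begin{equation}\label{eq:combination}
 \frac{k\cdot\omega}{m(k)}=b_0+v\cdot B\bar J(y)+\sum_{j=1}^Mb_j\Omega_j(E_M)+O(\delta),
\end{equation}
where $|v|_1+\sum_{j\geqslant0}|b_j|=1$ and $v\cdot\nu=Tb_0=O(\delta)$. Let $\mathcal S$ consist of the main terms in \eqref{eq:combination} with this normalization and $v\cdot\nu=0$. Suppose that one of them vanishes. Since $\Omega_0=1$, Proposition~\ref{prop:independent} gives $b_1=\dots=b_M=0$. Then $b_0+Bv\cdot J$ vanishes on the hyperplane $\nu\cdot J=N$, so $Bv+(b_0/N)\nu=0$. Together with $v\cdot\nu=0$, this contradicts \eqref{eq:iso}.

The rest is the usual argument of Pyartli and R\"ussmann \cite{Pyartli,Russmann}. At each point of $\cK$, each $F_0\in\mathcal S$ has a nonzero directional derivative of some order $r\geqslant0$. By compactness there are $\ell\geqslant1$, $c>0$ and a finite cover of $\cK$ by balls with the following property. If $F$ is within $c$ of $\mathcal S$ in $C^\ell(\cK)$, then on the intersection of each ball with $\cK$ one has $|\partial_e^rF|\geqslant c$ for some unit vector $e$ and some $r\leqslant\ell$.

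A function of one variable with $|F^{(r)}|\geqslant c$ on an interval, $r\geqslant1$, has modulus less than $\gamma$ on a set of measure at most $C_r(\gamma/c)^{1/r}$. For $r=0$ this set is empty when $\gamma\leqslant c$. Fubini's theorem therefore gives $\Leb\{|F|<\gamma\}\leqslant C\gamma^{1/\ell}$ for all $\gamma>0$.

This applies to $F=k\cdot\tilde\omega/m(k)$, since $\Lambda\tau_M\geqslant1/\delta$. The measure in \eqref{eq:sublevel} is thus at most $C(\gamma/\tau_M)^{1/\ell}\leqslant\Lambda\gamma^{1/\ell}$.
\end{proof}

\section{A quantitative KAM theorem}\label{sec:kam}

\begin{theorem}\label{thm:kam}
Let $d,N,\ell\geqslant1$, and let $\cK\subset\R^N$ be compact and convex with nonempty interior. There are $A,C,\Lambda_*>0$, depending only on these data, such that the following holds for $\Lambda\geqslant\Lambda_*$. Consider a real-analytic system
\[
 \varphi'=\omega(z)+f(\varphi,z),\qquad z'=g(\varphi,z),\qquad \varphi\in\T^d,
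\]
holomorphic for $|\im\varphi|<1/\Lambda$ and $\dist(z,\cK)<1/\Lambda$, with $f$ even and $g$ odd in $\varphi$. Assume that on this domain $|f|+|g|\leqslant\Lambda^{-A}$ and $|\omega-\omega^*|\leqslant\Lambda$ for a constant $\omega^*\in\R^d$. Assume also that \eqref{eq:sublevel} holds whenever $\|\tilde\omega-\omega\|_{C^\ell(\cK)}\leqslant1/\Lambda$.

Then the system has a compact union of KAM tori $\mathcal C$ with $\Leb\bigl((\T^d\times\cK)\setminus\mathcal C\bigr)\leqslant C/\Lambda$.
\end{theorem}

No bound on $\omega^*$ is required. This is what allows $Q\to\infty$ at fixed $R$ in \eqref{eq:geometric}. The proof occupies the rest of this section. We first choose $A$ large and then $\Lambda_*$ large.

\subsection{Domains and excluded actions}

Put $A_1=\ell(2d+3)$ and
\[
 \Lambda_m=4^m\Lambda,\quad K_m=\Lambda_m^2,\quad \gamma_m=\Lambda_m^{-A_1},\quad
 r_m=\Lambda_m^{-A_1-6},\quad
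 \sigma_0=\frac1\Lambda,\quad \sigma_{m+1}=\sigma_m-\frac1{4\Lambda_m}.
\]
Then $\sigma_m>1/(2\Lambda)$. Let $\cG_{-1}=\cK$. In this section a subscript $m$ denotes the iteration index. At step $m$ we have a compact set $\cG_{m-1}\subset\cK$ and a reversible field $X_m=(\omega_m+f_m,g_m)$ on
\[
 \mathcal D_m=\{|\im\varphi|<\sigma_m,\ \dist(z,\cG_{m-1})<r_m\},
\]
with $|f_m|+|g_m|\leqslant\Lambda_m^{-A}$ and $|D\omega_m|\leqslant\Lambda^3$. We also have a real $C^\ell$ map $\tilde\omega_m$ that equals $\omega_m$ on $\cG_{m-1}$ and satisfies $\|\tilde\omega_m-\omega\|_{C^\ell(\cK)}\leqslant1/\Lambda$. For $m=0$ this follows from the hypotheses and Cauchy's estimate.

Define
\[
 \cG_m=\{z\in\cG_{m-1}:|k\cdot\omega_m(z)|\geqslant2\gamma_m\text{ for }0<|k|_1\leqslant K_m\}.
\]
Applying \eqref{eq:sublevel} to $\tilde\omega_m$ gives
\begin{equation}\label{eq:excluded}
 \Leb(\cG_{m-1}\setminus\cG_m)\leqslant(3K_m)^d\Lambda(2\gamma_m)^{1/\ell}\leqslant1/\Lambda_m .
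\end{equation}
Since $K_m\Lambda^3r_m\leqslant\gamma_m/\Lambda_m$, these divisors have modulus at least $\gamma_m$ on the complex $r_m$-neighborhood of $\cG_m$.

\subsection{The step}

Let $\Pi$ denote Fourier truncation at order $K_m$. On that neighborhood, solve
\[
 \omega_m\cdot\partial_\varphi v=\Pi g_m,\qquad
 \omega_m\cdot\partial_\varphi u=\Pi f_m-\av{f_m}+D\omega_m\,v,\qquad \av u=\av v=0 .
\]
This is possible because $g_m$ is odd. The solution $v$ is even and $u$ is odd. Hence $\Psi_m(\varphi,z)=(\varphi+u,z+v)$ commutes with the involution. Let
\[
 \mathcal D_m'=\{|\im\varphi|<\sigma_m-1/(8\Lambda_m),\ \dist(z,\cG_m)<r_m/2\}.
\]
The divisors and the margins of the domains are bounded below by fixed powers of $1/\Lambda_m$. The Fourier and Cauchy estimates therefore bound $u$, $v$ and their first derivatives on $\mathcal D'_m$ by $\Lambda_m^{C_1-A}$, where $C_1$ is independent of $A$ and $m$. For large $A$,
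\begin{equation}\label{eq:near}
 |\Psi_m-\mathrm{id}|+|D\Psi_m-I|\leqslant r_m\Lambda_m^{-2}\quad\text{on }\mathcal D_m' .
\end{equation}
Thus $\Psi_m$ maps $\mathcal D_{m+1}$ into $\mathcal D'_m$. It is injective on $\mathcal D_{m+1}$, since two points with the same image are so close that they lie in a ball contained in $\mathcal D'_m$.

Set $\omega_{m+1}=\omega_m+\av{f_m}$ and $X_{m+1}=\Psi_m^*X_m$. Substitution gives
\[
 D\Psi_m\binom{f_{m+1}}{g_{m+1}}=
 \binom{\omega_m(z+v)-\omega_m-D\omega_m\,v+f_m\circ\Psi_m-\Pi f_m-\partial_\varphi u\,\av{f_m}}
 {g_m\circ\Psi_m-\Pi g_m-\partial_\varphi v\,\av{f_m}} .
\]
Apart from the tails $f_m-\Pi f_m$ and $g_m-\Pi g_m$, all terms are quadratic in the error. The tails are bounded by $\Lambda_m^{-A}\sum_{|k|_1>K_m}e^{-|k|_1/(8\Lambda_m)}$. Hence, with $C_2$ independent of $A$ and $m$,
\[
 |f_{m+1}|+|g_{m+1}|\leqslant\Lambda_m^{C_2}\bigl(\Lambda_m^{-A}+e^{-\Lambda_m/16}\bigr)\Lambda_m^{-A}
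 \leqslant\Lambda_{m+1}^{-A},
\]
provided that $A>C_2$ and $\Lambda_*$ is large.

Choose a smooth function $\zeta_m$ equal to $1$ on $\cG_m$, supported in its real $r_m/2$-neighborhood, with $\|\zeta_m\|_{C^\ell}\leqslant Cr_m^{-\ell}$. Put $\tilde\omega_{m+1}=\tilde\omega_m+\zeta_m\av{f_m}$. The increments of $\tilde\omega_m$ in $C^\ell$, and those of $D\omega_m$ on $\mathcal D_{m+1}$, are at most $Cr_m^{-\ell}\Lambda_m^{-A}\leqslant\Lambda_m^{-2}$ for large $A$. Their sum is less than $1/\Lambda$, and initially $|D\omega|\leqslant C\Lambda^2$. This closes the induction.

\subsection{The limiting tori and their measure}

Let $\Psi^m=\Psi_0\circ\dots\circ\Psi_{m-1}$ and $\cG=\bigcap_m\cG_m$. By \eqref{eq:near}, $|D\Psi^m-I|\leqslant1/\Lambda$ on $\mathcal D_m$, and $\Psi^m$ converges uniformly on $\{|\im\varphi|<1/(2\Lambda)\}\times\cG$. For $z\in\cG$, the limit $K_z$ is an analytic embedding of $\T^d$. Passing to the limit in $X_0\circ\Psi^m=D\Psi^m\,X_m$ gives $X_0\circ K_z=DK_z\,\omega_\infty(z)$, where $\omega_\infty=\lim\omega_m$. For $0<|k|_1\leqslant K_m$,
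\[
 |k\cdot\omega_\infty(z)|\geqslant2\gamma_m-K_m\sum_{i\geqslant m}\Lambda_i^{-A}\geqslant\gamma_m .
\]
Taking the least such $m$ shows that $\omega_\infty(z)$ is Diophantine.

Consider the nested compact sets
\[
 \mathcal C_m=\Psi^m\bigl(\T^d\times\{z\in\R^N:\dist(z,\cG_{m-1})\leqslant r_m/2\}\bigr).
\]
Their intersection $\mathcal C$ contains all the tori. Conversely, let $P\in\mathcal C$ and write $P=\Psi^m(P_m)$. Then $P_m=\Psi_m(P_{m+1})$. By \eqref{eq:near}, $P_m$ converges to a point $P_\infty\in\T^d\times\cG$, and $|P_m-P_\infty|\leqslant r_m/4$. Hence $|P-\Psi^m(P_\infty)|\leqslant r_m/2$, so $P$ lies on one of the tori.

Finally, \eqref{eq:excluded} and the bound on $D\Psi^m$ give
\[
 \Leb\mathcal C=\lim\Leb\mathcal C_m\geqslant(1-C/\Lambda)(2\pi)^d(\Leb\cK-2/\Lambda).
\]
The part of $\mathcal C\subset\mathcal C_0$ outside $\T^d\times\cK$ has measure $O(r_0)$. This proves Theorem~\ref{thm:kam}.

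\section{Proof of the main theorems}\label{sec:proof}

We work in the scaled variables of \eqref{eq:scaled}. In Case~I, the Gibbs measure is a fixed measure $\mu_0$, independent of the masses. In Case~II, its density converges locally uniformly, as $T\to0$, to the density of a Gaussian measure $\mu_0$. Indeed, $V\geqslant c|q|^2$ on a small ball $|q|<r$, while
\[
 T^{-N/2}\int_{|q|\geqslant r}e^{-V/T}dq\longrightarrow0
\]
by the global assumptions on $V$. The normalizing constants therefore converge by dominated convergence.

The image of $\Phi_0$ has full measure. We can thus choose a compact convex $\cK\subset\mathcal Z$ with
\[
 \mu_0\bigl(\Phi_0(\T^d\times\cK)\bigr)>1-\alpha/2 .
\]
This choice fixes $\ell$ in Lemma~\ref{lem:sublevel}, and then $A$ in Theorem~\ref{thm:kam}. Choose the order of the normal form so that
\[
 n>(aM^2+1)A+aM+a+2 .
\]
For small $\delta$, the error in Lemma~\ref{lem:straight} is then at most $\Lambda^{-A}$, and $|\omega-\omega^*|\leqslant C\delta^{-a}\leqslant\Lambda$. Reversibility gives the required parity of $f$ and $g$, and Lemma~\ref{lem:sublevel} gives \eqref{eq:sublevel}. Theorem~\ref{thm:kam} yields a compact union of KAM tori that omits a subset of $\T^d\times\cK$ of measure $O(1/\Lambda)$.

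Let $\mathcal C$ be its image in the variables $(q,p,x)$. It is a compact union of KAM tori of $X$, since the time was changed only by a constant factor. The change of angles preserves volume, and $\Phi_\lambda\to\Phi_0$ in $C^1$ as $\delta\to0$. Consequently,
\[
 \mu(\mathcal C)\geqslant\mu_0\bigl(\Phi_0(\T^d\times\cK)\bigr)-o(1)>1-\alpha
\]
for small $\delta=R^{-1/2}$, uniformly over the permitted masses and temperatures. This proves Theorems~\ref{thm:one} and~\ref{thm:many}.\qed

\begin{remark}
All changes of variables commute with $\cR$, so each torus has a parameterization with $K(-\varphi)=\cR K(\varphi)$. Every friction coefficient $\xi_j\circ K$ is therefore odd and has zero mean. Since the frequency $\omega$ of the torus is Diophantine, $\xi_j\circ K=\omega\cdot\partial_\varphi\log\rho_j$ for a positive analytic function $\rho_j$. Thus \eqref{eq:multiplier} holds exactly on the invariant tori, for all $M$ thermostats at once.
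\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Arnold} V. I. Arnold, Proof of a theorem of A. N. Kolmogorov on the invariance of quasi-periodic motions under small perturbations of the Hamiltonian, \emph{Russian Math. Surveys} 18 (1963), no.~5, 9--36.

\bibitem{BHS} H. W. Broer, G. B. Huitema, M. B. Sevryuk, \emph{Quasi-Periodic Motions in Families of Dynamical Systems}, Lecture Notes in Math. 1645, Springer, 1996.

\bibitem{Butler1} L. T. Butler, Invariant tori for a class of singly thermostated Hamiltonians, \emph{J. Math. Phys.} 61 (2020).

\bibitem{Butler2} L. T. Butler, Invariant tori for multi-dimensional integrable Hamiltonians coupled to a single thermostat, \emph{Nonlinearity} 35 (2022).

\bibitem{HLY} Y. Han, Y. Li, Y. Yi, Invariant tori in Hamiltonian systems with high order proper degeneracy, \emph{Ann. Henri Poincar\'e} 10 (2010), 1419--1436.

\bibitem{Hoover} W. G. Hoover, Canonical dynamics: equilibrium phase-space distributions, \emph{Phys. Rev. A} 31 (1985), 1695--1697.

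\bibitem{HH} W. G. Hoover, C. G. Hoover, Ergodicity of the Martyna--Klein--Tuckerman thermostat and the 2014 Ian Snook Prize, \emph{Comput. Methods Sci. Technol.} 21 (2015).

\bibitem{LLM1} F. Legoll, M. Luskin, R. Moeckel, Non-ergodicity of the Nos\'e--Hoover thermostatted harmonic oscillator, \emph{Arch. Ration. Mech. Anal.} 184 (2007), 449--463.

\bibitem{LLM2} F. Legoll, M. Luskin, R. Moeckel, Non-ergodicity of Nos\'e--Hoover dynamics, \emph{Nonlinearity} 22 (2009), 1673--1694.

\bibitem{MKT} G. J. Martyna, M. L. Klein, M. Tuckerman, Nos\'e--Hoover chains: the canonical ensemble via continuous dynamics, \emph{J. Chem. Phys.} 97 (1992), 2635--2643.

\bibitem{Moser} J. Moser, Convergent series expansions for quasi-periodic motions, \emph{Math. Ann.} 169 (1967), 136--176.

\bibitem{Nose} S. Nos\'e, A unified formulation of the constant temperature molecular dynamics methods, \emph{J. Chem. Phys.} 81 (1984), 511--519.

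\bibitem{PB} P. K. Patra, B. Bhattacharya, Nonergodicity of the Nos\'e--Hoover chain thermostat in computationally achievable time, \emph{Phys. Rev. E} 90 (2014), 043304.

\bibitem{PHV} H. A. Posch, W. G. Hoover, F. J. Vesely, Canonical dynamics of the Nos\'e oscillator: stability, order, and chaos, \emph{Phys. Rev. A} 33 (1986), 4253--4265.

\bibitem{Poschel} J. P\"oschel, KAM \`a la R, \emph{Regul. Chaotic Dyn.} 16 (2011), 17--23.

\bibitem{Pyartli} A. S. Pyartli, Diophantine approximations on submanifolds of Euclidean space, \emph{Funct. Anal. Appl.} 3 (1969), 303--306.

\bibitem{Russmann} H. R\"ussmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, \emph{Regul. Chaotic Dyn.} 6 (2001), 119--204.

\bibitem{Sevryuk} M. B. Sevryuk, \emph{Reversible Systems}, Lecture Notes in Math. 1211, Springer, 1986.

\bibitem{TLZ} Z. Tong, Y. Li, X. Zhao, KAM theory for contact Hamiltonian systems, arXiv:2611.28587 (2026).

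\bibitem{TLCM} M. E. Tuckerman, Y. Liu, G. Ciccotti, G. J. Martyna, Non-Hamiltonian molecular dynamics: generalizing Hamiltonian phase space principles to non-Hamiltonian systems, \emph{J. Chem. Phys.} 115 (2001), 1678--1702.

\end{thebibliography}
\end{document}
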